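\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
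\newcommand{\Ig}{\mathcal{I}_{\mathrm{Gapped}}}
\newcommand{\Il}{\mathcal{I}_{\mathrm{Gapless}}}
\newcommand{\rKO}{\overline{KO}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Corner States for Corners of Arbitrary Shape]{Classification of Topological Invariants Related to Corner States for Corners of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 19K56; Secondary 47B35, 46L80, 14M25, 81V99.}
\keywords{Corner states, Toeplitz operators on cones, $KO$-theory, toric varieties}

\begin{abstract}
Hayashi's periodic table for corner states was established for planar wedges and for orthants. We prove it for the corner cut out by any convex cone, polyhedral or not, in any codimension, and for the complement of such a corner. In each Altland--Zirnbauer class, the gapped invariant is a complete stable homotopy invariant of bulk Hamiltonians, all its values are taken by Hamiltonians of finite range, and the gapless invariant is the only obstruction to opening a gap at the corner. For rational polyhedral corners we identify the classifying groups with the $KR$-homology of the link of a toric variety. This determines the $K$-theory of the $C^*$-algebra of every pointed affine semigroup. For generic polyhedral corners of codimension at least three we compute the groups and find that they have infinite rank.
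\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A higher-order topological insulator is gapped in the bulk and on its surfaces, but carries protected states at hinges or corners \cite{BBH17,Geier18}. Without point group symmetry, these states reflect the topology of the bulk and the surfaces taken together. One would like to classify such systems in each Altland--Zirnbauer class, as Kitaev did for ordinary topological insulators \cite{Kit09}, and to know how the answer depends on the shape of the corner.

Hayashi approached this problem through Toeplitz operators \cite{Ha18,Ha19,Ha21}. In \cite{Ha21}, a Hamiltonian on $\Z^n$ which is gapped away from a corner of codimension $k$ is given a \emph{gapped invariant} in the $KO$-group of a symbol algebra. A boundary map sends it to a \emph{gapless invariant}, which counts corner states. This boundary map is shown to be onto, the $KO$-groups are computed, and Table~\ref{table} results. The corners treated there are convex and concave wedges for $k=2$, and the orthant $(\Z_{\geq0})^k$ for $k\geq3$. The wedge case rests on Park's extension \cite{Pa90} and Jiang's operator of index $\pm1$ \cite{Ji95}, and the orthant case on the tensor product method of Douglas--Howe \cite{DH71}. Examples of Hamiltonians are constructed for the quadrant and the orthants.

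Less is known for other shapes. Complex $K$-groups were computed for planar cones by Park--Schochet \cite{PS91}, and for finitely generated subsemigroups of $\Z^2$ by Cuntz \cite{Cu17}, who raised the possibility of an extension to higher rank. Polo Ojito--Prodan--Stoiber developed a groupoid framework for corners \cite{OPS24}, and described hulls, traces and Chern cocycles for a class of simplicial cones \cite{OPS25}. For Wiener--Hopf operators on polyhedral cones in $\R^k$, the continuous analogue of our setting, the $K$-theory was determined by Alldridge \cite{Al11}. It has none of the arithmetic features found below.

In this paper we remove the restriction on the shape and show that the invariants classify. Our corners are the subsets $\Lambda\subset\Z^k$ which agree, up to a boundary layer of bounded thickness, with a pointed convex cone or with its complement. The cone may be irrational, non-simplicial or curved. Let $\TT_\Lambda$ be the real Toeplitz algebra of $\Lambda$. We prove the following.
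\begin{enumerate}
\item For every corner, $\TT_\Lambda$ contains the compact operators $\K$, and a matrix algebra over it contains an operator of index one. Hence the boundary map for $\cS_\Lambda=\TT_\Lambda/\K$ is split surjective, with arbitrary coefficients (Theorem~\ref{indexone} and Corollary~\ref{split}).
\item For every corner and every symmetry class, the gapped invariant is a bijection from stable homotopy classes of bulk Hamiltonians onto a reduced $KO$-group. Every entry of Table~\ref{table} is realized by Hamiltonians of finite range. The gapless invariant vanishes exactly when the corner can be gapped by a stable deformation of the bulk Hamiltonian (Theorem~\ref{main}).
\item If $\Lambda$ is a finitely generated semigroup $S$, then
\[
KO_i(\TT_S)\cong KR_i(X_S),\qquad KO_i(\cS_S)\cong KR_{i-1}(L_S),
\]
where $X_S$ is the affine toric variety of $S$, $L_S$ is its link, and $KR_*$ is locally finite Real $K$-homology (Theorem~\ref{toric}). This gives the extension of \cite{Cu17} to all ranks.
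\item For almost every polyhedral cone with $k\geq3$, the group $KO_i(\cS_\Lambda)$ is the sum of $KO_{i-1}(\R)$ and countably many copies of $KO_i(\R)$ (Theorem~\ref{generic}).
\end{enumerate}
Thus the table does not depend on the shape, while the full group of phases does. Statement (1) can fail if neither the cone nor its complement is convex (Remark~\ref{nonconvex}). Statement (3) also corrects one group in \cite{Ha21} (Example~\ref{wedge}). For curved cones, and for polyhedral cones that are neither rational nor generic, (1) and (2) hold, but we do not evaluate the summand $KO_*(\TT_\Lambda)$ of $KO_*(\cS_\Lambda)$.

\begin{table}
\caption{Strong corner invariants $KO_{i(\spadesuit)-1-(n-k)}(\R)$, with complex $K$-groups in the first two rows. This is the table of \cite{Ha21}. By Theorem~\ref{main} it holds for every corner.}
\label{table}
\begin{tabular}{|c|c||cccccccc|}\hline
 & & \multicolumn{8}{c|}{$n-k \bmod 8$}\\
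$\spadesuit$ & $i(\spadesuit)$ & 0&1&2&3&4&5&6&7\\ \hline\hline
A&0&0&$\Z$&0&$\Z$&0&$\Z$&0&$\Z$\\
AIII&1&$\Z$&0&$\Z$&0&$\Z$&0&$\Z$&0\\ \hline
AI&0&0&0&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$\\
BDI&1&$\Z$&0&0&0&$2\Z$&0&$\Z_2$&$\Z_2$\\
D&2&$\Z_2$&$\Z$&0&0&0&$2\Z$&0&$\Z_2$\\
DIII&3&$\Z_2$&$\Z_2$&$\Z$&0&0&0&$2\Z$&0\\
AII&4&0&$\Z_2$&$\Z_2$&$\Z$&0&0&0&$2\Z$\\
CII&5&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0&0&0\\
C&6&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0&0\\
CI&$-1$&0&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0\\ \hline
\end{tabular}
\end{table}

Sect.~\ref{S2} fixes notation. In Sect.~\ref{S3} we build the operator of index one from the cubical chain complex of the surface of the corner, with an exponential weight in the spirit of Witten's deformation \cite{Wi82}. Sect.~\ref{S4} contains the computations of $KO$-groups. The rational case uses a deformation modelled on Connes' tangent groupoid \cite{Co94}. For the quadrant, $L_S$ is a three-sphere, which also appears in Hayashi's index formula \cite{Ha22}. Sect.~\ref{S5} treats Hamiltonians. Its main tool is the classical linearization by Schur complements, in the self-adjoint form used by Anderson \cite{An13}, which we apply to paths and in the presence of symmetries. Deformations of quarter-plane Toeplitz operators to a standard form go back to Coburn--Douglas--Singer \cite{CDS72}.

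\section{Preliminaries}\label{S2}

\subsection{$KO$-Groups}
Unless stated otherwise, Hilbert spaces and $C^*$-algebras are real, and $C^*$-algebras are separable and nuclear. Complex $K$-groups are recovered as $K_i(A\otimes\C)=KO_i(A\otimes\C)$. We use Kasparov's groups $KKO_i(A,B)=KKO(A,C_0(\R^i)\otimes B)$, with their products, Morita invariance and long exact sequences \cite{Ka80,Sch93}. For a locally compact space $X$ with an involution $\zeta$, put
\[
C_0(X,\zeta)=\{f\in C_0(X;\C)\mid f\circ\zeta=\bar f\},\qquad KR_i(X;E)=KKO_i(C_0(X,\zeta),E).
\]
We omit $E$ when $E=\R$. The group algebra $C^*(\Z^d)$ is $C(\T^d,\zeta)$, where $\zeta$ is complex conjugation. We write $u_m$ for the unitary given by $m\in\Z^d$.

The algebra $C^*(\Z)$ is $KKO$-equivalent to the sum of $\R$ and a desuspension of $\R$, with generators $1\in KO_0$ and $[u_1]\in KO_1$. Therefore
\begin{equation}\label{torus}
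KO_i(E\otimes C^*(\Z^d))\cong\bigoplus_{j=0}^d KO_{i-j}(E)^{\binom dj}.
\end{equation}
We also use the spectral sequence of $KO_*(\R)$-modules
\begin{equation}\label{ss}
E^2_{pq}=H_p(\Z^k;KO_q(A))\Longrightarrow KO_{p+q}(A\rtimes\Z^k)
\end{equation}
for an action of $\Z^k$ on $A$ \cite[Sect.~6]{Ka88}.

\subsection{Toeplitz Operators}
Let $k\geq2$ and $\Gamma=\Z^k$. By a \emph{cone} we mean a closed convex cone $C\subset\R^k$ which has nonempty interior and contains no line.

\begin{definition}
A set $\Lambda\subset\Gamma$ is a \emph{convex corner} if $(C+v)\cap\Gamma\subset\Lambda\subset C-v$ for some cone $C$ and some $v\in C$. A \emph{concave corner} is the complement in $\Gamma$ of a convex corner. A \emph{corner} is a set of either kind.
\end{definition}

Let $\Gamma$ act on $l^2(\Gamma)$ by $u_m\delta_x=\delta_{x+m}$, and let $P$ be the projection onto $l^2(\Lambda)$. The \emph{Toeplitz algebra} $\TT_\Lambda$ is the $C^*$-algebra on $l^2(\Lambda)$ generated by the operators $T_m=Pu_mP$, $m\in\Gamma$. Note that $T_mT_m^*$ is the projection onto $l^2(\Lambda\cap(\Lambda+m))$.

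We recall the description of $\TT_\Lambda$ by its hull, which originates in \cite{MR82}; see also \cite{OPS25}. Let $\overline\Omega$ be the closure of $\{\Lambda-x\mid x\in\Gamma\}$ in the compact space $\{0,1\}^\Gamma$ of subsets of $\Gamma$. It contains $\emptyset$ and $\Gamma$. Put
\[
\Omega=\overline\Omega\setminus\{\emptyset\},\qquad A_\Lambda=C_0(\Omega)\rtimes\Gamma .
\]
Let $g\in C_0(\Omega)$ act on $l^2(\Gamma)$ as multiplication by $x\mapsto g(\Lambda-x)$. The resulting representation of $A_\Lambda$ is faithful, since the orbit of $\Lambda$ is dense and $\Gamma$ is amenable. The projection $P$ is the characteristic function of $\{\omega\mid0\in\omega\}$. The translates of this set cover $\Omega$ and separate its points. Hence $P$ is full and $PA_\Lambda P=\TT_\Lambda$. Evaluation at the fixed point $\Gamma\in\Omega$ is the \emph{bulk symbol} $\TT_\Lambda\to C^*(\Gamma)$, $T_m\mapsto u_m$.

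\section{Toeplitz Extensions Associated with Corners and Their Boundary Maps}\label{S3}

\subsection{A Weighted Chain Complex}
Let $N\colon\R^{k-1}\to\R$ be convex, positively homogeneous of degree one, and positive away from $0$. Let $\phi\colon\Z^{k-1}\to\R$ be a function such that $\phi-N$ is bounded. For a cell $\sigma$ of the standard cubical decomposition of $\R^{k-1}$, let $y_\sigma$ be its coordinatewise smallest vertex. Let $\cC_p$ be the Hilbert space of chains $\sum c_\sigma\sigma$, over the $p$-cells $\sigma$, with
\[
\textstyle\sum_\sigma e^{2\phi(y_\sigma)}c_\sigma^2<\infty .
\]
The function $N$ is Lipschitz, and $N(y)\geq c|y|$ for some $c>0$. So the cellular boundary $b$ and the augmentation $\varepsilon\colon\cC_0\to\R$ are bounded.

\begin{lemma}\label{exact}
The complex $0\to\cC_{k-1}\xrightarrow{b}\cdots\xrightarrow{b}\cC_0\xrightarrow{\varepsilon}\R\to0$ is exact.
\end{lemma}
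\begin{proof}
We discretize the radial contraction by means of Whitney forms \cite{Wh57}. Take a smooth function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For the cells of $\R$ put
\[
w_{\{a\}}=\chi(x-a+1)-\chi(x-a),\qquad w_{[a,a+1]}=\chi'(x-a)\,dx .
\]
For a cell $\tau$ of $\R^{k-1}$, let $w_\tau$ be the product of the forms of its factors. These forms are translates of finitely many compactly supported forms. The assignment $\tau\mapsto w_\tau$ takes the cellular coboundary to $d$, and $\int_\sigma w_\tau=\delta_{\sigma\tau}$ for cells of equal dimension. By Stokes' theorem, $\pi(\gamma)=\sum_\tau(\int_\gamma w_\tau)\tau$ is a chain map from smooth chains to cellular chains, and it fixes every cell.

Let $\hat\sigma\colon[0,1]\times\sigma\to\R^{k-1}$ be the map $(s,x)\mapsto sx$, and put $\kappa\sigma=\pi(\hat\sigma)$. On finite chains we have $b\kappa+\kappa b=1$ in positive degrees and $b\kappa=1-\varepsilon(\cdot)\{0\}$ in degree zero. It remains to show that $\kappa$ is bounded.

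The coefficients $\kappa_{\tau\sigma}=\int_{\hat\sigma}w_\tau$ are uniformly bounded. Indeed, for fixed $x\in\sigma$ the integrand is $O(|x|)$, and it is supported on a set of parameters $s$ of length $O(1/|x|)$. Moreover, if $\kappa_{\tau\sigma}\neq0$, then $y_\tau=sy_\sigma+O(1)$ for some $s\in[0,1]$. In that case
\[
\phi(y_\sigma)-\phi(y_\tau)=(1-s)N(y_\sigma)+O(1)\geq c|y_\sigma-y_\tau|-O(1).
\]
In the orthonormal bases $\{e^{-\phi(y_\sigma)}\sigma\}$, the entries of $\kappa$ are therefore $O(e^{-c|y_\sigma-y_\tau|})$. The Schur test completes the proof.
\end{proof}

By Lemma~\ref{exact}, $b$ has closed range, and the Hodge decomposition shows that
\begin{equation}\label{D}
D=b+b^*\colon\cC_{\mathrm{even}}\to\cC_{\mathrm{odd}}
\end{equation}
is surjective with kernel $(\Ker\varepsilon)^\perp\subset\cC_0$. The orthonormal bases identify both sides of \eqref{D} with $2^{k-2}$ copies of $l^2(\Z^{k-1})$. The kernel is then spanned by the function $e^{-\phi}$ in the copy $\cC_0$. The matrix entries of $b$ are $0$ and $\pm(W_j-1)$, where
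\[
W_j\delta_y=e^{\phi(y+e_j)-\phi(y)}\delta_{y+e_j},\qquad 1\leq j\leq k-1 .
\]

\subsection{A Fredholm Operator of Index One}
\begin{theorem}\label{indexone}
For every corner $\Lambda$, the algebra $\TT_\Lambda$ contains $\K=\K(l^2(\Lambda))$, and $M_{2^{k-2}}(\TT_\Lambda)$ contains a surjective operator $G$ with one-dimensional kernel.
\end{theorem}
\begin{proof}
Choose a basis of $\Gamma$ whose last vector $e_k$ lies in the interior of $C$. Then $C=\{(y,t)\mid t\geq f(y)\}$ for a convex, positively homogeneous function $f\colon\R^{k-1}\to\R$.

Suppose first that $\Lambda$ is convex. There is an integer $R>0$ such that $\Lambda$ contains all lattice points with $t\geq f(y)+R$ and none with $t\leq f(y)-R$. Put
\[
g(y)=\min\{t\mid(y,t)\in\Lambda\},\qquad\Sigma=\{(y,g(y))\mid y\in\Z^{k-1}\}.
\]
Then $g-f$ is bounded. A point $x\in\Lambda$ lies in $\Sigma$ if and only if $x-je_k\notin\Lambda$ for $1\leq j\leq2R+1$. Thus the projection onto $l^2(\Sigma)$ is
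\[
P_\Sigma=\prod_{j=1}^{2R+1}(1-T_{je_k}T_{je_k}^*)\in\TT_\Lambda .
\]
If $\Lambda$ is concave, we replace the minimum by the maximum and $je_k$ by $-je_k$. The rest of the proof is the same in both cases.

Take a linear form $\xi$ on $\R^k$ which is positive on $C\setminus\{0\}$ and injective on $\Gamma$. Since $\xi(e_k)>0$, the functions
\[
N(y)=\xi(y,f(y)),\qquad\phi(y)=\xi(y,g(y))
\]
satisfy the hypotheses of Lemma~\ref{exact}. Identify $l^2(\Z^{k-1})$ with $l^2(\Sigma)$. Then
\[
W_j=\sum_{t\in\Z}e^{\xi(e_j,t)}P_\Sigma T_{(e_j,t)}P_\Sigma ,
\]
and the sum is finite because $g(y+e_j)-g(y)$ is bounded. So $D$ is a matrix over $P_\Sigma\TT_\Lambda P_\Sigma$, and $G=D+(1-P_\Sigma)$ has the required properties.

The projection onto $\Ker G$ belongs to $M_{2^{k-2}}(\TT_\Lambda)$, since $0$ is isolated in the spectrum of $G^*G$. Its only nonzero entry is the rank one projection onto the function $e^{-\xi}|_\Sigma$. The complexification of $\TT_\Lambda$ is invariant under conjugation by the characters of $\Gamma$. Averaging over them, we see that $\TT_\Lambda$ contains the diagonal operator with entries $e^{-2\xi(x)}$ for $x\in\Sigma$ and zero elsewhere. This operator is compact and its nonzero eigenvalues are simple. Hence $\TT_\Lambda$ contains the projection onto some $\delta_x$. Multiplying it on both sides by operators $T_m$ gives all matrix units.
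\end{proof}

We put $\cS_\Lambda=\TT_\Lambda/\K$ and obtain the extension
\begin{equation}\label{ext}
0\to\K\to\TT_\Lambda\to\cS_\Lambda\to0 .
\end{equation}
For wedges and orthants this is the extension used in \cite{Ha21}. The diagonal part of an element of $A_\Lambda$ lies in $C_0(\Omega)$. So Theorem~\ref{indexone} also shows that the orbit of $\Lambda$ is free and open in $\Omega$. Its complement $\Omega_\infty$ consists of the nonempty limits of $\Lambda-x_\nu$ with $|x_\nu|\to\infty$, and $\cS_\Lambda$ is Morita equivalent to $C_0(\Omega_\infty)\rtimes\Gamma$.

\begin{corollary}\label{split}
For every corner $\Lambda$, every $C^*$-algebra $E$ and every $i$, the sequence
\[
0\to KO_i(\TT_\Lambda\otimes E)\to KO_i(\cS_\Lambda\otimes E)\xrightarrow{\partial}KO_{i-1}(E)\to0
\]
is split exact.
\end{corollary}
\begin{proof}
The operator $G$ defines $[G]\in KO_1(\cS_\Lambda)$ with $\partial[G]=\pm1$. The boundary map is compatible with exterior products, so $x\mapsto[G]\times x$ is a right inverse of $\partial$ up to sign. Now use the long exact sequence.
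\end{proof}

\subsection{Convex and Concave Corners}
For $k=2$, a relation between convex and concave corners was found in \cite{Ha19}. The following holds in general.

\begin{proposition}\label{concave}
Let $\Lambda'=\Gamma\setminus\Lambda$. There are isomorphisms
\[
KO_i(\TT_\Lambda\otimes E)\cong KO_i(\TT_{\Lambda'}\otimes E),\qquad KO_i(\cS_\Lambda\otimes E)\cong KO_i(\cS_{\Lambda'}\otimes E),
\]
and the second one is compatible with the boundary maps.
\end{proposition}
\begin{proof}
The algebra $\overline A=C(\overline\Omega)\rtimes\Gamma$ on $l^2(\Gamma)$ is generated by $P$ and the $u_m$, so it is the same for $\Lambda$ and $\Lambda'$. The ideals $A_\Lambda$ and $A_{\Lambda'}$ are the kernels of the evaluations $\overline A\to C^*(\Gamma)$ at $\emptyset$ and at $\Gamma$. Both evaluations are split by the inclusion $C^*(\Gamma)\subset\overline A$. Hence the $KO$-groups of $A_\Lambda\otimes E$ and of $A_{\Lambda'}\otimes E$ both map isomorphically onto the cokernel of $KO_i(C^*(\Gamma)\otimes E)\to KO_i(\overline A\otimes E)$. The same argument applies modulo $\K(l^2(\Gamma))$. The two boundary maps are restrictions of that of $\overline A$, which vanishes on the classes coming from $C^*(\Gamma)\otimes E$.
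\end{proof}

\begin{remark}\label{nonconvex}
The convexity hypothesis cannot simply be dropped. Let $k=2$, let $(\ell_1,\ell_2,\ell_3)=(x,y,-x-y)$, and put $H_a=\{\ell_a\geq0\}\cap\Gamma\setminus\{0\}$. Let $\Lambda$ be the set of points lying in two of the $H_a$. It is a union of three sectors.

Define a unitary $l^2(\Gamma\setminus\{0\})\oplus l^2(\Lambda)\to\bigoplus_al^2(H_a)$ site by site. At a point lying only in $H_a$ it is the identity. On $H_a\cap H_b$, $a<b$, it is a rotation whose angle depends continuously on the direction and runs from $0$ on the ray $\ell_b=0$ to $\pi/2$ on the ray $\ell_a=0$. This unitary intertwines the compressions of each $u_m$ modulo compact operators.

If a Toeplitz operator on $\Lambda$ with matrix symbol is Fredholm, then its bulk operator is invertible. Hence the three half-plane operators are Fredholm. They commute with a translation, so they are invertible. The index on $\Lambda$ is therefore always zero, and the entry $\Z$ of class AIII in Table~\ref{table} is not realized.
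\end{remark}

\section{$KO$-Groups of $C^*$-algebras Associated with Polyhedral Corners}\label{S4}
By Proposition~\ref{concave}, it is enough to consider convex corners. Faces of a polyhedral cone $C$ include $\{0\}$ and $C$. We write $F^\circ$ for the relative interior of a face $F$.

\subsection{Rational Corners}
Let $S\subset\Gamma$ be a finitely generated monoid with $S-S=\Gamma$ and $S\cap(-S)=\{0\}$. Let $C$ be the cone it spans. For a face $F$, let $\Gamma_F$ be the group generated by $S\cap F$. It is a lattice in $\Span F$, and
\begin{equation}\label{conductor}
(c_F+F)\cap\Gamma_F\subset S\quad\text{for some }c_F\in S\cap F
\end{equation}
by the existence of the conductor \cite[Chap.~2]{BG09}.

We consider corners $\Lambda=S+Q$, where $Q\subset\Gamma$ is finite and nonempty, and either $Q=\{0\}$ or $S=C\cap\Gamma$. This includes the set of lattice points in any translate of a rational polyhedral cone or of its interior. For $\Lambda=S$, the complexification of $\TT_\Lambda$ is the left regular $C^*$-algebra of $S$.

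Let $\T^k$ be the dual group of $\Gamma$. Let $X_S$ be the quotient of $C\times\T^k$ in which $(\mu,z)\sim(\mu,z')$ whenever $\mu\in F^\circ$ and $z=z'$ on $\Gamma_F$. Complex conjugation on $\T^k$ gives an involution $\zeta$. By polar decomposition and the moment map, $X_S$ is the toric variety $\operatorname{Spec}\C[S]$ with its usual conjugation \cite[Sect.~4.1--4.2]{Fu93}. We use only the description as a quotient. The \emph{link} $L_S$ is the part of $X_S$ lying over a compact cross-section of $C$.

\begin{theorem}\label{toric}
For every $C^*$-algebra $E$ and every $i$,
\[
KO_i(\TT_\Lambda\otimes E)\cong KR_i(X_S;E),\qquad KO_i(\cS_\Lambda\otimes E)\cong KR_{i-1}(L_S;E).
\]
In particular, the complex $K$-theory of the left regular $C^*$-algebra of $S$ is the locally finite $K$-homology of $\operatorname{Spec}\C[S]$.
\end{theorem}

We construct a pairing between $A_\Lambda$ and $C_0(X_S,\zeta)$ and check, one face at a time, that it is a duality.

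\subsubsection{The Hull}
Put $\Lambda_F=\Lambda+\Gamma_F$, and let $O_F$ be its orbit under $\Gamma$.

\begin{lemma}\label{hull}
\begin{enumerate}
\item The stabilizer of $\Lambda_F$ is $\Gamma_F$.
\item If $x_\nu\in\Gamma_F$, $\hbar_\nu\downarrow0$ and $\hbar_\nu x_\nu\to\mu\in F^\circ$, then $\Lambda-x_\nu\to\Lambda_F$.
\item If $\Lambda-x_\nu\to\omega\in\Omega$, then there are a face $F$ and $x\in\Gamma$ such that $\omega=\Lambda_F-x$ and, along a subsequence, $x_\nu\in x+(S\cap F)$.
\item $\Omega=\bigsqcup_FO_F$, and the closure of $O_F$ is contained in $\bigcup_{F'\supset F}O_{F'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $m$ stabilizes $\Lambda_F$, then $\pm m\in C+\Span F$, so $m\in\Span F$. If $S=C\cap\Gamma$, this gives $m\in\Gamma_F$. If $Q=\{0\}$, then $m\in s+\Gamma_F$ with $s\in S\cap\Span F=S\cap F$, and again $m\in\Gamma_F$.

(2) Call a sequence $x_\nu\in\Gamma_F$ \emph{deep} if it eventually lies in $c+F$, for each $c\in\Span F$. For a deep sequence and $s\in S\cap F$, \eqref{conductor} gives $x_\nu-s\in S$ eventually. Then $\Lambda-s\subset\Lambda-x_\nu\subset\Lambda_F$. The sets $\Lambda-s$ exhaust $\Lambda_F$, so $\Lambda-x_\nu\to\Lambda_F$. The sequence in (2) is deep.

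(3) For $y\in\omega$ we have $x_\nu+y\in S+Q$ eventually. Expand $x_\nu+y$ in a finite set of generators $s_a$ of $S$ and pass to a subsequence. We get $x_\nu=x+\sum_{a\in I}c_{\nu,a}s_a$ with $c_{\nu,a}\to\infty$ for all $a\in I$. Let $F$ be the face with $\sum_{a\in I}s_a\in F^\circ$. Then $x_\nu-x$ lies in $S\cap F$ and is deep.

(4) The first claim follows from (1)--(3). Every point in the closure of $O_F$ is fixed by $\Gamma_F$, so the second follows from (1).
\end{proof}

List the faces as $F_0=\{0\},F_1,\dots,F_r=C$ in order of nondecreasing dimension. Then $\Omega_j=\bigcup_{a\leq j}O_{F_a}$ is open. Each orbit $O_F$ is countable and locally compact, hence discrete.

\subsubsection{The Pairing}
Put $Z_0=\bigcup_FF\times O_F\subset\R^k\times\Omega$ and
\[
Z=(\{0\}\times Z_0)\cup\{(\hbar,\hbar x,\Lambda-x)\mid0<\hbar\leq1,\ x\in\Gamma\}.
\]
By Lemma~\ref{hull}(3) and (4), $Z$ is closed in $[0,1]\times\R^k\times\Omega$. Let $m\in\Gamma$ act by $(\hbar,\mu,\omega)\mapsto(\hbar,\mu+\hbar m,\omega-m)$, and put $\cD=C_0(Z_0)\rtimes\Gamma$. Evaluation at $\hbar=0$ gives an extension
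\[
0\to C_0((0,1])\otimes\K(l^2(\Gamma))\to C_0(Z)\rtimes\Gamma\xrightarrow{\ev_0}\cD\to0 .
\]
The ideal is contractible, so $\ev_0$ is a $KKO$-equivalence. Its inverse followed by $\ev_1$ is a class $\theta\in KKO(\cD,\R)$.

Let $\cB=C_0(X_S,\zeta)$. This is the algebra of all $\beta\in C_0(C,C^*(\Gamma))$ with $\beta(F)\subset C^*(\Gamma_F)$ for every face $F$. By Fej\'er's theorem, it is the closed span of the elements $f\otimes u_m$, where $f\in C_0(C)$ vanishes on each face $F$ with $m\notin\Gamma_F$. For such an element, $m$ fixes every point $(\mu,\omega)\in Z_0$ with $f(\mu)\neq0$. Hence $\cB$ acts on $\cD$ by \emph{central} multipliers, and multiplication defines a $*$-homomorphism
\[
\Phi\colon A_\Lambda\otimes\cB\to\cD .
\]

We call $\pi\in KKO(A\otimes B,\R)$ \emph{perfect} if the map
\[
KKO_i(E',E\otimes A)\to KKO_i(E'\otimes B,E)
\]
given by the product with $\pi$ is bijective for all $E$, $E'$ and $i$. This property is preserved by $KKO$-equivalences and by exterior products.

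\begin{lemma}\label{five}
Let $I\subset A$ and $J\subset B$ be ideals, let $\Psi\colon A\otimes B\to\cD$ be a $*$-homomorphism vanishing on $I\otimes J$, and let $\theta\in KKO(\cD,\R)$. Let $\pi'$, $\pi$ and $\pi''$ be the pairings induced by $\theta\circ\Psi$ on $I\otimes(B/J)$, $A\otimes B$ and $(A/I)\otimes J$. If two of them are perfect, so is the third.
\end{lemma}
\begin{proof}
The three pairings map the long exact sequence of $I\to A\to A/I$ to the contravariant one of $J\to B\to B/J$. The squares without boundary maps commute by construction. Consider the extension
\[
0\to\bigl(I\otimes(B/J)\bigr)\oplus\bigl((A/I)\otimes J\bigr)\to\frac{A\otimes B}{I\otimes J}\to(A/I)\otimes(B/J)\to0 .
\]
Its class is $(\partial_A\otimes1,1\otimes\partial_B)$, where $\partial_A$ and $\partial_B$ are the classes of the two given extensions. Since $(\pi',\pi'')$ extends to the middle algebra, we have $\pi'\circ(\partial_A\otimes1)+\pi''\circ(1\otimes\partial_B)=0$. So the remaining squares commute up to sign, and the five lemma applies.
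\end{proof}

Let $\Delta$ be a lattice in a real vector space $U$, and put
\[
Z^\Delta=(\{0\}\times U)\cup\{(\hbar,\hbar x)\mid0<\hbar\leq1,\ x\in\Delta\}.
\]
As above, this space defines $\theta^\Delta\in KKO(C_0(U)\otimes C^*(\Delta),\R)$. The next lemma is Poincar\'e duality for a torus, in the form we need.

\begin{lemma}\label{model}
The pairing on $C^*(\Delta)\otimes(C_0(U)\otimes C^*(\Delta))$ given by multiplication followed by $\theta^\Delta$ is perfect.
\end{lemma}
\begin{proof}
For $\Delta=\Z^j$, the space $Z^\Delta$ is the fibre product over $[0,1]$ of $j$ copies of $Z^\Z$. So the pairing is an exterior power, and we may assume $\Delta=\Z$. Both algebras are then $KKO$-equivalent to sums of two shifted copies of $\R$. Their bases over $KO_*(\R)$ are $1,[u_1]$ and $\eta,\eta[u_1]$, where $\eta$ generates $KO_{-1}(C_0(\R))$.

Adjoin $[0,1]\times\{+\infty\}$ to $Z^\Z$. This gives an extension of $C([0,1])\otimes C^*(\Z)$ by $C_0(Z^\Z)\rtimes\Z$. The boundary of $[u_1]$ evaluates to $\pm\eta[u_1]$ at $\hbar=0$, and to the index of the unilateral shift at $\hbar=1$. Thus $\theta^\Z(\eta[u_1])=\pm1$. Also $\theta^\Z(\eta)\in KO_{-1}(\R)=0$. The matrix of the pairing is therefore $\left(\begin{smallmatrix}0&\pm1\\ \pm1&*\end{smallmatrix}\right)$, which is invertible.
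\end{proof}

\begin{proof}[Proof of Theorem~\ref{toric}]
Let $A_j=C_0(\Omega_j)\rtimes\Gamma$, and let $\cB_j$ be the quotient of $\cB$ given by restriction to $F_0\cup\dots\cup F_j$. If $(\mu,\omega)\in Z_0$ and $\omega\in\Omega_j$, then $\mu\in F_0\cup\dots\cup F_j$. So $\Phi$ induces a homomorphism $A_j\otimes\cB_j\to\cD$. We show by induction on $j$ that its composite with $\theta$ is perfect.

Write $F=F_j$. By Lemma~\ref{five}, it suffices to treat the induced pairing between
\[
A_j/A_{j-1}=C_0(O_F)\rtimes\Gamma\quad\text{and}\quad\Ker(\cB_j\to\cB_{j-1})=C_0(F^\circ)\otimes C^*(\Gamma_F),
\]
where $A_{-1}=\cB_{-1}=0$. We replace the first algebra by its full corner $C^*(\Gamma_F)$ at the point $\Lambda_F$. The homomorphism then becomes multiplication into
\[
C_0(F^\circ)\otimes C^*(\Gamma_F)=C_0(F^\circ\times\{\Lambda_F\})\rtimes\Gamma_F\subset\cD .
\]
Here $F^\circ\times O_F$ is open in $Z_0$, because it is defined by the conditions $\omega\in\Omega_j$ and $\mu\notin F_0\cup\dots\cup F_{j-1}$. Since $O_F$ is discrete, $F^\circ\times\{\Lambda_F\}$ is open as well.

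To compute $\theta$ on this subalgebra, consider the $\Gamma_F$-invariant set
\[
Y=(\{0\}\times F^\circ\times\{\Lambda_F\})\cup\{(\hbar,\hbar x,\Lambda-x)\mid0<\hbar\leq1,\ x\in\Gamma_F\}.
\]
By Lemma~\ref{hull}(1) and (3), $\Lambda-x_\nu\to\Lambda_F$ forces $x_\nu\in\Gamma_F$ eventually. Hence $Y$ is open in $Z$. By Lemma~\ref{hull}(2), forgetting the last coordinate identifies $Y$ with an open subset of $Z^{\Gamma_F}$. So $C_0(Y)\rtimes\Gamma_F$ embeds both in $C_0(Z)\rtimes\Gamma$ and in $C_0(Z^{\Gamma_F})\rtimes\Gamma_F$, compatibly with $\ev_0$ and $\ev_1$. It follows that $\theta$ and $\theta^{\Gamma_F}$ agree on $C_0(F^\circ)\otimes C^*(\Gamma_F)$. The inclusion $C_0(F^\circ)\subset C_0(\Span F)$ is a homotopy equivalence, so Lemma~\ref{model} completes the induction.

The case $j=r$ gives the first isomorphism. Applying Lemma~\ref{five} once more, we see that $A_\Lambda/A_0$ is perfectly paired with
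\[
\Ker(\cB\to\cB_0)=C_0((0,\infty))\otimes C(L_S,\zeta).
\]
Since $A_\Lambda/A_0$ is Morita equivalent to $\cS_\Lambda$, this gives the second isomorphism.
\end{proof}

\subsubsection{Examples}
\begin{example}\label{wedge}
Let $k=2$. Let $a_1,a_2$ be the primitive vectors on the edges of a rational wedge, and let $t=|\det(a_1,a_2)|$. The algebra $C(L_S,\zeta)$ is the homotopy pullback of $C^*(\Z a_1)\to C^*(\Z^2)\leftarrow C^*(\Z a_2)$. In the bases of \eqref{torus}, the difference of the two maps is the direct sum of a surjection $\Z^2\to\Z$ in degree $0$, a matrix with Smith form $\operatorname{diag}(1,t)$ in degree $1$, and $0\to\Z$ in degree $2$. Theorem~\ref{toric} gives
\[
KO_i(\cS_\Lambda)\cong KO_i(\R)\oplus KO_{i-1}(\R)\oplus KO_i(\R;\Z_t).
\]
The last summand is $KO$-theory with coefficients in $\Z_t$, that is, the $KO$-theory of the real Cuntz algebra $\cO_{t+1}$. In degree $2$ it is $\Z_4$ when $t\equiv2\bmod4$ \cite{Boe02}. For such $t$ we get $KO_2(\cS_\Lambda)\cong(\Z_2)^2\oplus\Z_4$.

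Proposition~3.5 of the arXiv version of \cite{Ha21} states $(\Z_2)^4$ for all even $t$. The difference comes from the matrix $V$ in the proof of Lemma~3.2 there, which is taken to lie in $SO(4)$. It is symmetric and orthogonal with trace $2$, so its determinant is $-1$. The other groups $KO_i(\cS_\Lambda)$ agree with those in \cite{Ha21}.
\end{example}

\begin{example}\label{fcc}
Let $S=\{x\in(\Z_{\geq0})^k\mid\sum x_a\text{ is even}\}$, inside the lattice it generates. For $k=3$ this is an octant of the face-centred cubic lattice. Then $X_S=\C^k/\{\pm1\}$ and $L_S\simeq\R P^{2k-1}$. Hence
\[
K_0(\cS_S\otimes\C)\cong\Z\oplus\Z_{2^{k-1}},\qquad K_1(\cS_S\otimes\C)\cong\Z .
\]
\end{example}

\begin{example}\label{pyramid}
Let $S\subset\Z^3$ be generated by $(0,0,1)$, $(1,0,1)$, $(0,1,1)$ and $(1,1,1)$. This is the apex of a square pyramid. Then $X_S=\{z_1z_2=z_3z_4\}\subset\C^4$ and $L_S\simeq S^2\times S^3$. Both complex $K$-groups of $\cS_S$ are $\Z^2$.
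\end{example}

\subsection{Generic Corners}
Let $C=\{\ell_1\geq0,\dots,\ell_r\geq0\}$, with one linear form for each facet. For a face $F$, put $I_F=\{a\mid\ell_a|_F=0\}$ and $\ell_F=(\ell_a)_{a\in I_F}$. We call $C$ \emph{generic} if each $\ell_a$ is injective on $\Gamma$, and $\ell_F(\Gamma)$ is dense in $\R^{I_F}$ for each face $F\neq\{0\}$. By Kronecker's theorem, this holds for almost every choice of the forms. For such $F$ the forms in $\ell_F$ are linearly independent, so every subset of $I_F$ equals $I_{F'}$ for some face $F'\supset F$.

\begin{theorem}\label{generic}
Let $k\geq3$, let $C$ be generic, and let $\Lambda=C\cap\Gamma$. Then
\[
KO_i(\cS_\Lambda)\cong KO_{i-1}(\R)\oplus\bigoplus_{\mathbb N}KO_i(\R).
\]
The complex groups are $K_0\cong\bigoplus_{\mathbb N}\Z$ and $K_1\cong\Z$.
\end{theorem}
\begin{proof}
In this proof, put $\Lambda_F=\{x\in\Gamma\mid\ell_F(x)\geq0\}$, and let $\Omega_F$ be the closure of its orbit with $\emptyset$ removed. Put $\cR=C_c(\Omega_\infty,\Z)$ and $\cR_F=C_c(\Omega_F,\Z)$.

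\emph{Step 1: the hull.} Let $F'\neq\{0\}$ be a face. Take lattice points within bounded distance of a ray in $(F')^\circ$. By density and compactness, finitely many lattice translations suffice to move their images under $\ell_{F'}$ into any given open set. So there are $x_\nu\in\Gamma$ with $\ell_a(x_\nu)\downarrow0$ for $a\in I_{F'}$ and $\ell_a(x_\nu)\to\infty$ for the other $a$. Then $\Lambda_F-x_\nu\to\Lambda_{F'}$ for every face $F\subset F'$. Thus $\Omega_{F'}\subset\Omega_F$ and $\Omega_{F'}\subset\Omega_\infty$.

Now let $\omega=\lim(\Lambda-x_\nu)\in\Omega_\infty$. We may assume that each $\ell_a(x_\nu)$ converges in $(-\infty,\infty]$ and that $x_\nu/|x_\nu|$ converges, necessarily to a point of $C$. The forms with finite limit vanish at this point, so their indices make up $I_{F'}$ for a face $F'\neq\{0\}$. We claim that
\begin{equation}\label{stalk}
\omega\in\Omega_F\iff F\subset F'.
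\end{equation}
We have $\omega=\lim(\Lambda_{F'}-x_\nu)\in\Omega_{F'}$, which gives one implication. Conversely, if $\omega\in\Omega_F$, then $\omega$ contains a translate of $\Lambda_F$. For $a\in I_{F'}$, the form $\ell_a$ is bounded below on $\omega$, hence on $\Lambda_F$, and so it vanishes on $F$. This proves \eqref{stalk}.

\emph{Step 2: a resolution.} The restriction maps, with the incidence signs of the faces, give a complex of $\Gamma$-modules
\begin{equation}\label{res}
0\to\cR\to\bigoplus_{\dim F=1}\cR_F\to\dots\to\bigoplus_{\dim F=k-1}\cR_F\to\cR_C=\Z\to0 .
\end{equation}
It consists of the compactly supported sections of a complex of sheaves on $\Omega_\infty$. By \eqref{stalk}, the stalk at $\omega$ is the augmented cellular cochain complex of a cross-section of $F'$. This is a polytope, so the stalk is exact. Since $\Omega_\infty$ is totally disconnected, \eqref{res} is exact.

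\emph{Step 3: freeness.} Let $F\neq\{0\},C$. We check the independence condition of \cite{CEL15}. Viewed as a ring of functions on $\Gamma$, $\cR_F$ is generated by the characteristic functions of the translates of $\Lambda_F$. So it is spanned by the characteristic functions of the sets $\{\ell_F\geq\alpha\}$, where $\alpha$ runs over the coordinatewise maxima of nonempty finite subsets of $\ell_F(\Gamma)$. These functions are linearly independent: in a linear relation, take a minimal $\alpha$ and evaluate at a point $x$ with $\ell_F(x)$ slightly above $\alpha$. The group $\Gamma$ permutes them freely, because each $\ell_a$ is injective. Hence $\cR_F$ is a free $\Z[\Gamma]$-module.

If $\dim F=1$, then $|I_F|=k-1\geq2$, and $\cR_F$ has infinite rank. Indeed, fix $a\in I_F$. There are infinitely many $m\in\Gamma$ with $\ell_a(m)>0$ and $\ell_{a'}(m)<0$ for the other $a'\in I_F$. The corresponding vectors $\max(0,\ell_F(m))$ lie in distinct orbits.

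\emph{Step 4: homology.} The $k-1$ middle terms of \eqref{res} are free. Dimension shifting gives $H_p(\Gamma;\cR)\cong H_{p+k-1}(\Gamma;\Z)$ for $p\geq1$. This group is $\Z$ for $p=1$ and zero for $p>1$. We also get an exact sequence
\[
0\to H_{k-1}(\Gamma;\Z)\to H_0(\Gamma;\cR)\to\bigoplus_{\dim F=1}H_0(\Gamma;\cR_F).
\]
So $H_0(\Gamma;\cR)$ is free abelian. Its rank is countably infinite, since $\cR\to\cR_F$ is onto for each edge $F$.

Finally, $KO_q(C_0(\Omega_\infty))=\cR\otimes KO_q(\R)$. The spectral sequence \eqref{ss} therefore has only the two columns $H_p(\Gamma;\cR)\otimes KO_*(\R)$, $p=0,1$. Both are free over $KO_*(\R)$, so it degenerates and the extension splits. The complex case is the same.
\end{proof}

For $k=2$ the same argument gives a group $H_0(\Gamma;\cR)$ of rank three, in agreement with the computation for two irrational slopes in \cite{Ha21}.

\section{Topological Invariants and Corner States in Altland--Zirnbauer Classification}\label{S5}

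\subsection{Setup}
Fix an Altland--Zirnbauer class $\spadesuit$, and let $i=i(\spadesuit)$ be as in Table~\ref{table}. In classes A and AIII, each group $KO_j(B)$ below is to be read as $K_j(B\otimes\C)$.

Let $V$ be a finite-dimensional Hermitian space carrying the symmetry operators of the class. These are some of time reversal $\Theta$, particle-hole conjugation $\Xi$ and the chiral operator $\Pi$, as in \cite[Sect.~5.1]{Ha21}. Let $\cO(V)$ be the real vector space of complex linear endomorphisms of $V$ which commute with $\Theta$ and anticommute with $\Xi$ and $\Pi$, whenever these are present. We consider only those $V$ for which $\cO(V)$ contains a self-adjoint unitary.

Let $B$ be a unital $C^*$-algebra, and let $\cE\subset B$ be a self-adjoint subspace containing $1$. A \emph{Hamiltonian over $\cE$} is a self-adjoint element of $\cE\otimes_\R\cO(V)$. It is \emph{constant} if it lies in $1\otimes\cO(V)$. A \emph{bulk Hamiltonian} is a Hamiltonian $H$ over $C^*(\Z^n)$. It has \emph{finite range} if it is a finite sum of terms $u_m\otimes H_m$.

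Let $\Lambda\subset\Z^k$ be a corner, let $n\geq k$, and put $d=n-k$. The compression $H^c$ of $H$ to $\Lambda\times\Z^d$ is a Hamiltonian over $\TT_\Lambda\otimes C^*(\Z^d)$. Let $h$ be its image over $\cS_\Lambda\otimes C^*(\Z^d)$.

\begin{assumption}[Spectral Gap Condition]\label{gap}
For each $\omega\in\Omega_\infty$, the compression of $H$ to $\omega\times\Z^d$ is invertible.
\end{assumption}

\begin{lemma}\label{fredholm}
Assumption~\ref{gap} holds if and only if $h$ is invertible.
\end{lemma}
\begin{proof}
The compressions in question are the images of $h$ in representations, so the condition is necessary. Conversely, let $H(\mathbf t)$, $\mathbf t\in\T^d$, be the partial Fourier transform of $H$. A band-dominated operator on $l^2(\Z^k;\C^N)$ is Fredholm if all its limit operators are invertible \cite{LS14}. The limit operators of $PH(\mathbf t)P+1-P$ are obtained by replacing $\Lambda$ with some $\omega\in\Omega_\infty\cup\{\emptyset\}$. So $H^c(\mathbf t)$ is Fredholm for each $\mathbf t$, and $h$ is invertible.
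\end{proof}

In particular, for wedges and orthants Assumption~\ref{gap} is the spectral gap condition of \cite{Ha21}.

\subsection{Gapped Topological Invariants}
Let $\cP^\spadesuit(\cE)$ be the set of Hamiltonians over $\cE$ which are invertible over $B$, modulo the following operations:
\begin{itemize}
\item homotopy through such Hamiltonians;
\item unitary isomorphisms of $V$ which respect the symmetry operators;
\item addition of invertible constant Hamiltonians.
\end{itemize}
It is a monoid under direct sum. Let $\rKO_i(B)$ be the cokernel of $KO_i(\R)\to KO_i(B)$. For $\cE=B$, spectral flattening and the unitary picture of $KO$-theory give a natural isomorphism
\begin{equation}\label{BL}
\cP^\spadesuit(B)\cong\rKO_i(B);
\end{equation}
see \cite{BL16}, \cite[Sect.~5.2]{Ha21} and \cite{Kel17}.

\begin{definition}
For $H$ satisfying Assumption~\ref{gap}, let $\Ig(H)$ be the class of $h$ in $\rKO_i(\cS_\Lambda\otimes C^*(\Z^d))$. Let $\cP^\spadesuit_n(\Lambda)$ be the monoid of such $H$, modulo norm-continuous deformations of $H$ which preserve the symmetries and Assumption~\ref{gap}, isomorphisms of $V$, and addition of invertible constant Hamiltonians.
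\end{definition}

Compressions of bulk Hamiltonians form only a small subspace of the algebra. So \eqref{BL} by itself shows neither that $\Ig$ is onto nor that it is one-to-one. The next lemma supplies both. In class A, it concerns the invertible hermitian forms over an operator system studied by van Suijlekom \cite{vS24}.

\begin{lemma}\label{linear}
If $\cE$ generates $B$ as a $C^*$-algebra, then $\cP^\spadesuit(\cE)\to\cP^\spadesuit(B)$ is bijective.
\end{lemma}
\begin{proof}
Let $\cE^2\supset\cE$ be the span of the products of two elements of $\cE$. The union of $\cE\subset\cE^2\subset\cE^4\subset\cdots$ is dense in $B$. Invertibility is an open condition, so paths may be taken polygonal, with vertices over this union. It therefore suffices to show that $\cP^\spadesuit(\cE)\to\cP^\spadesuit(\cE^2)$ is bijective.

We first show that each Hamiltonian $h$ over $\cE^2$ can be written as
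\begin{equation}\label{factor}
h=-b^*cb,
\end{equation}
where $b$ is a column with entries in $\cE\otimes\cO(V)$ and $c\in\cO(V\oplus\dots\oplus V)$ is a self-adjoint unitary. Fix a self-adjoint unitary $c_0\in\cO(V)$. Write $h=\sum_ax_a^*y_a\otimes m_a$ with $x_a,y_a\in\cE$ and $m_a\in\cO(V)$. Put $p_a=\frac12x_a\otimes c_0$ and $q_a=y_a\otimes m_a$. Since $h=h^*$,
\[
h=\sum_a(p_a^*c_0q_a+q_a^*c_0p_a).
\]
So we may take for $b$ the column $(p_1,q_1,p_2,q_2,\dots)$, and for $c$ a direct sum of copies of $-\left(\begin{smallmatrix}0&c_0\\c_0&0\end{smallmatrix}\right)$.

Recall that $\left(\begin{smallmatrix}x&b^*\\b&c\end{smallmatrix}\right)$ is invertible if and only if its Schur complement $x-b^*cb$ is. If $h$ is invertible, the path
\[
\begin{pmatrix}(1-s^2)h&sb^*\\sb&c\end{pmatrix},\qquad0\leq s\leq1,
\]
has Schur complement $h$ throughout. It joins $h\oplus c$ to a Hamiltonian over $\cE$. This proves surjectivity.

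For injectivity, suppose that two Hamiltonians over $\cE$ are equivalent over $\cE^2$. After adding constants and identifying the spaces $V$, they are the endpoints $h_0$, $h_l$ of a polygonal path $\sum_{a=0}^l\lambda_a(s)h_a$ of invertible Hamiltonians over $\cE^2$. Here the $\lambda_a\geq0$ are the usual piecewise linear functions. For $0<a<l$, write $h_a=-b_a^*c_ab_a$ as in \eqref{factor}. Let $b(s)$ be the column formed by the $\sqrt{\lambda_a(s)}\,b_a$, and let $c=\bigoplus c_a$. Then
\[
\begin{pmatrix}\lambda_0(s)h_0+\lambda_l(s)h_l&b(s)^*\\b(s)&c\end{pmatrix}
\]
is a path over $\cE$ from $h_0\oplus c$ to $h_l\oplus c$. Its Schur complement is the given path, so it is invertible throughout.
\end{proof}

\subsection{Gapless Topological Invariants}
Under Assumption~\ref{gap}, $\{H^c(\mathbf t)\}_{\mathbf t\in\T^d}$ is a continuous family of self-adjoint Fredholm operators with the symmetries of the class. After adding a constant Hamiltonian, we may assume that their essential spectra meet both half-lines. As in \cite[Definition~5.5]{Ha21}, the Atiyah--Singer classifying spaces \cite{AS69} assign to this family a class
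\[
\Il(H)\in KO_{i-1}(C^*(\Z^d)).
\]
It vanishes if $H^c$ is invertible. Its \emph{strong} component is the one in the summand $KO_{i-1-d}(\R)$ of \eqref{torus}. These summands are the entries of Table~\ref{table}.

\subsection{Correspondence}
Classes of constant Hamiltonians lift to $\TT_\Lambda$. So the boundary map $\partial$ of \eqref{ext} is defined on the reduced groups. We can now state the main result.

\begin{theorem}\label{main}
Let $\Lambda\subset\Z^k$ be any convex or concave corner, let $n\geq k$, and let $\spadesuit$ be any of the ten classes.
\begin{enumerate}
\item The gapped invariant is an isomorphism
\[
\Ig\colon\cP^\spadesuit_n(\Lambda)\xrightarrow{\ \cong\ }\rKO_i(\cS_\Lambda\otimes C^*(\Z^d)),
\]
and every class contains a bulk Hamiltonian of finite range.
\item We have $\partial\Ig(H)=\Il(H)$, and there is a split exact sequence
\[
0\to\rKO_i(\TT_\Lambda\otimes C^*(\Z^d))\to\cP^\spadesuit_n(\Lambda)\xrightarrow{\Il}KO_{i-1}(C^*(\Z^d))\to0 .
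\]
In particular, every strong or weak corner invariant is realized by a bulk Hamiltonian of finite range.
\item $\Il(H)=0$ if and only if the class of $H$ contains a bulk Hamiltonian of finite range whose compression to $\Lambda\times\Z^d$ is invertible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The linear map $C^*(\Z^n)\to\cS_\Lambda\otimes C^*(\Z^d)$ given by compression is completely contractive, and the bulk symbol is a left inverse. So it is a complete isometry onto a self-adjoint subspace $\cE$, which contains $1$ and generates the algebra. By Lemma~\ref{fredholm}, $\cP^\spadesuit_n(\Lambda)=\cP^\spadesuit(\cE)$. Now apply Lemma~\ref{linear} and \eqref{BL}. The image of the Laurent polynomials also generates the algebra, which gives the statement on finite range.

(2) The identity $\partial\Ig(H)=\Il(H)$ is proved in \cite[Theorems~5.6 and 5.12]{Ha21}. That proof applies here unchanged, since it uses only that $H^c$ is a self-adjoint lift of $h$, with the same symmetries, in an extension by $\K\otimes C^*(\Z^d)$. The sequence is that of Corollary~\ref{split} for $E=C^*(\Z^d)$, taken modulo constant classes and combined with (1).

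(3) If such a representative exists, then $\Il(H)=0$. Conversely, suppose that $\Il(H)=0$. By (2), $\Ig(H)$ is the image of a class in $\rKO_i(\TT_\Lambda\otimes C^*(\Z^d))$. Apply Lemma~\ref{linear} to $B=\TT_\Lambda\otimes C^*(\Z^d)$ and the subspace of compressions of Laurent polynomials. It shows that this class is represented by the invertible compression of some $H'$ of finite range. Then $\Ig(H')=\Ig(H)$, so $H'$ and $H$ are equivalent by (1).
\end{proof}

Together with \eqref{torus}, Theorems~\ref{toric} and \ref{generic} determine the groups $\cP^\spadesuit_n(\Lambda)$ for rational and for generic polyhedral corners, and for their complements. For example, let $n=k=3$. In class A, the group of phases is $0$ for the octant of the cubic lattice, $\Z_4$ for the octant of the face-centred cubic lattice (Example~\ref{fcc}), and free of infinite rank for a generic corner. In class AIII it is $\Z$ in these three cases, detected by the corner index. At the apex of the square pyramid it is $\Z^2$ (Example~\ref{pyramid}), so there are nontrivial phases whose corner is gapped.

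\end{document}
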